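# Learning to Detect an Odd Restless Markov Arm with or without a Trembling Hand: Second-Order Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly an odd arm can be identified in a restless Markov bandit whose transition probability matrices are unknown. Let $\epsilon$ be the permitted error probability and $\ell=\log(1/\epsilon)$. Karthik and Sundaresan showed that the least expected decision time is $\ell/R+o(\ell)$ for an instance-dependent rate $R$. They required a continuous selection assumption, a regularity assumption on the matrices, and a trembling hand with parameter $\eta>0$. We remove all three requirements and bound the second-order term. For $\eta>0$, one policy achieves $\ell/R+O(\sqrt\ell)$ on every ergodic instance. For $\eta=0$, the same holds with an extra power of $\log\ell$ in the remainder, and $R$ is continuous at $\eta=0$. For every $\eta\in[0,1]$, we exhibit instances on which every policy needs time $\ell/R+\Omega(\sqrt\ell)$.

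## I. Introduction

Consider $K\ge3$ independent ergodic Markov chains, called arms, on a common finite state space. The *odd* arm has transition probability matrix (TPM) $P_1$, and every other arm has TPM $P_2\ne P_1$. A decision entity knows neither matrix. It observes one arm per time step while all the arms keep evolving, and it must name the odd arm with error probability at most $\epsilon$. Its hand may tremble: with probability $\eta$, the arm it intends to pull is replaced by a uniformly random arm. We ask how the least expected decision time grows with $\ell=\log(1/\epsilon)$.

For $\eta>0$, Karthik and Sundaresan [1] proved an asymptotic lower bound $\ell/R$. They matched it to first order, with a family of policies, under two assumptions. The first is that near-optimal sampling rules can be selected continuously in $(P_1,P_2)$. The second is that, over all admissible instances, the two TPMs have the same support and the non-zero entries of their powers have a common positive lower bound. They left the case $\eta=0$ open and noted that the upper and lower bounds might separate as $\eta\downarrow0$.

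### A. Certainty Equivalence without Continuous Selection

A certainty equivalence policy estimates the TPMs and samples as though the estimates were correct. In [1], continuous selection makes the sampling rules converge. Our analysis does not need them to converge. We show that the information rate of a sampling rule is locally Lipschitz in the non-zero entries of the TPMs, uniformly over all rules. Any near-optimal rule for the estimate is then near-optimal for the truth.

### B. Prior Works on Odd Arm Identification and Restless Arms

Odd arm identification with unknown laws was studied for independent observations in [7] and for rested Markov arms in [8]. Restless arms with known TPMs were treated in [2], where the question of a gap at $\eta=0$ first appears.

Later work on restless arms concerns the best arm and replaces the trembling hand by a cap on how long an arm may go unobserved. For TPMs known up to a permutation, [3] leaves open whether the capped bounds converge to the uncapped one. For a one-parameter exponential family of TPMs, [4] proves first-order optimality among policies that obey a fixed cap. The lower bounds in [5] also involve a cap. For a single uncontrolled chain, [6] gives a non-asymptotic lower bound and a first-order optimal test. We know of no earlier matching bounds for general restless arms with neither a cap nor a trembling hand, and of no second-order result for restless arms.

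### C. Prior Works on Second-Order Asymptotics and Optimism

In uncontrolled sequential testing, ties between the nearest alternatives are known to produce a term of order $\sqrt\ell$ [10]; see also [11]. Our second-order converse uses this mechanism together with the change of measure in [9]. Our test statistic is the modified likelihood ratio of [7], [1]. Non-unique optimal allocations are handled to first order in [12], [4].

Our policy for $\eta=0$ borrows several ideas:

- optimism with doubling episodes [14];
- optimisation over measures on transitions [16];
- the merging of long delays [15].

Optimism has also been used for pure exploration [13] and for concave objectives in Markov decision problems [17].

### D. Contributions and Key Challenges

1. For $\eta>0$, we obtain the upper bound $\ell/R+O(\sqrt\ell)$ for all ergodic $P_1\neq P_2$, with neither assumption of [1].
2. For $\eta=0$, we obtain $\ell/R+O(\sqrt\ell\,(\log\ell)^{4K+8})$, and we show that there is no gap as $\eta\downarrow0$. Here a good sampling rule need not mix, and the alternative TPMs may mix arbitrarily slowly.
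3. For every $\eta$ and $K$, we show that a term of order $\sqrt\ell$ is unavoidable on some instances. The difficulty is that a policy may adapt its sampling to cancel the fluctuations between tied alternatives.

### E. Organisation of the Paper

Section II fixes the notation. Section III gives the lower bounds, and Section IV gives the policies. Section V states the main result, and Section VI concludes. The proofs are in Appendices A–G.

## II. Notations and Preliminaries

Let $\mathcal A=\{1,\dots,K\}$ be the set of arms and $\mathcal S$ the state space, with $S=|\mathcal S|$. An *arms configuration* is a triple $C=(h,P_1,P_2)$, where $h\in\mathcal A$ and $P_1\ne P_2$ are irreducible and aperiodic. Arm $a$ has TPM $P_C^a$, which is $P_1$ for $a=h$ and $P_2$ otherwise. The initial states are independent, with a law that does not depend on $C$.

At time $t$, the decision entity intends arm $B_t$ and pulls arm $A_t$, where, given the past,
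$$\Pr(A_t=a\mid B_t=b)=\eta/K+(1-\eta)\mathbb I\{a=b\},\qquad \eta\in[0,1].$$
It observes $A_t$ and the state $\bar X_t$ of that arm. As in [1], the first $K$ pulls are of arms $1,\dots,K$. Let $\tau\geq K$ be the number of pulls made before stopping.

Let $\Pi(\epsilon)$ be the set of policies that, under every configuration, stop almost surely and err with probability at most $\epsilon$. Define
$$T_\eta(\epsilon,C)=\inf_{\pi\in\Pi(\epsilon)}E^\pi[\tau\mid C].$$

Unless stated otherwise, the constants $c,c'>0$ and $\beta\in(0,1)$, and those in $O(\cdot)$, depend only on the instance, including $K$ and $\eta$. They may change from line to line. By ergodicity, we can fix $m$ and $c_0>0$ such that $(P_C^a)^d$ is strictly positive for $d\ge m$, and every non-zero entry of every power of $P_C^a$ is at least $c_0$.

### A. Arm Delays and Last Observed States

For $t\ge K$, let $d_a(t)$ be the time since arm $a$ was last pulled and $i_a(t)$ the state then observed. The vector $s(t)=(d_a(t),i_a(t))_{a\in\mathcal A}$ lies in the countable set $\mathbb S$ of vectors whose delays are distinct and have minimum $1$. Write $s\oplus(a,j)$ for the state that follows $s$ when arm $a$ is pulled and shows $j$.

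Pulling $a$ in state $s$ makes the *query* $x(s,a)=(a,d_a,i_a)$. A query $x=(a,d,i)$ and an observation $j$ form an *outcome* $y=(x,j)$, whose conditional probability is
$$p_C(y)=p_C(j|x)=(P_C^a)^d(j|i).$$
For a vector $w$ indexed by queries, put $(wp_C)(x,j)=w(x)p_C(j|x)$. We use the same letter for a measure and its marginals.

### B. Occupancy Measures and the Information Rate

Let $\Lambda_\eta(C)$ be the set of probability measures $\nu$ on $\mathbb S\times\mathcal A$ that satisfy $\nu(s,a)\ge(\eta/K)\nu(s)$ and the flow constraint
$$\nu(s')=\sum_{(s,a,j):\,s\oplus(a,j)=s'}\nu(s,a)\,p_C(j|x(s,a)),\qquad s'\in\mathbb S.\tag{1}$$

Let $\mathrm{Alt}(h)$ be the compact set of triples $C'=(h',P_1',P_2')$ with $h'\neq h$ and *arbitrary* TPMs. Put $k_{CC'}(x)=D(p_C(\cdot|x)\|p_{C'}(\cdot|x))$, where $D$ is relative entropy. With $0\cdot\infty=0$, define
$$F_C(w)=\inf_{C'\in\mathrm{Alt}(h)}\sum_xw(x)k_{CC'}(x),\qquad R_\eta(C)=\sup_{\nu\in\Lambda_\eta(C)}F_C(\nu).\tag{2}$$

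For $0<\gamma\le1/2$, let $C'_\gamma$ be obtained from $C'$ by replacing each TPM $Q$ with $(1-\gamma)Q+\gamma U$, where every entry of $U$ is $1/S$. For an outcome $y$ of delay $d$,
$$p_{C'_\gamma}(y)\ge\max\{e^{-2\gamma d}p_{C'}(y),\ \gamma/S\}.\tag{3}$$

A *stationary rule* $\lambda$ draws $B_t$ from $\lambda(\cdot|s(t))$.

**Lemma 1.**

(a) *Let $s=(d_a,i_a)_a\in\mathbb S$ and $n\ge m+\max_ad_a$. In a block of $n$ steps, pull each arm $a$ at $d_a$ steps before the end, and fill the other steps with the arm whose target delay is $1$. Whatever the past, the block ends in $s$ with probability at least $c_0^K$.*

(b) *Every $\nu\in\Lambda_0(C)$ satisfies, for all $a$ and $j$,*
$$\sum_{d,i}d\,\nu(a,d,i)=1,\qquad \sum_d\nu(a,d,j)=\sum_{d,i}\nu(a,d,i)\,p_C(j|a,d,i).\tag{4}$$

(c) *If $\sum d\,w(a,d,i)<\infty$, the infimum defining $F_C(w)$ may be restricted to arms configurations with strictly positive TPMs.*

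(d) *Let $\eta>0$. Under each stationary rule $\lambda$, the chain $s(t)$ mixes geometrically, uniformly in $\lambda$ and in the initial state. Its stationary state-action law $\nu_C^\lambda$ has full support. There is $\rho>0$ with $\nu_C^\lambda(a,1,i)\ge\rho$ for all $\lambda,a,i$. The measures $\nu_C^\lambda$ make up $\Lambda_\eta(C)$.*

(e) $0<R_1(C)\le R_\eta(C)\le R_0(C)\le\log S$.

*Proof:* See Appendix A. ∎

By (b)–(d), for $\eta>0$ the rate $R_\eta(C)$ is exactly the constant $R^*(h,P_1,P_2)$ of [1].

We use the inequalities of Ville and Azuma–Hoeffding, and two further standard facts.

- *Doeblin's theorem.* If a kernel satisfies $P^n(s_0|s)\ge\rho$ for some $s_0$ and all $s$, then $P^r$ contracts the $1$-norm of zero-sum signed measures by the factor $(1-\rho)^{\lfloor r/n\rfloor}$.
- *Burkholder's inequality* [18], combined with Minkowski's. Martingale differences satisfy $\|\sum\xi_u\|_{L^4}\le c\,(\sum\|\xi_u\|_{L^4}^2)^{1/2}$ with a universal $c$.

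## III. Converse: Lower Bounds

**Proposition 1.** *For every $\eta\in[0,1]$ and every configuration $C$,*
$$T_\eta(\epsilon,C)\ge \ell/R_\eta(C)-O(\log\ell).$$

*Proof:* See Appendix B. ∎

### A. A Second-Order Lower Bound

**Proposition 2.** *For every $K\ge3$ and $\eta\in[0,1]$, there are a state space, a configuration $C$ and $c>0$ such that, for all small $\epsilon$,*
$$T_\eta(\epsilon,C)\ge \ell/R_\eta(C)+c\sqrt\ell .$$
*For $\eta>0$, one can take two states and strictly positive TPMs.*

*Proof:* See Appendix C. ∎

### B. The Limit as $\eta\downarrow0$

**Proposition 3.** *The finitely supported members of $\Lambda_0(C)$ are dense in $\Lambda_0(C)$ in total variation, and the supremum of $F_C$ over them is $R_0(C)$. Moreover, $\lim_{\eta\downarrow0}R_\eta(C)=R_0(C)$.*

*Proof:* See Appendix D. ∎

## IV. Achievability

### A. Test Statistic

Let $N_t(y)$ count the outcomes at times $K,\dots,t-1$, and put $f_t(C')=\prod_yp_{C'}(y)^{N_t(y)}$. Let $\bar f_t(a)$ be the average of $f_t(a,P,Q)$ when the rows of $P$ and $Q$ are independent and uniform on the simplex. Define
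$$M_a(t)=\log\bar f_t(a)-\sup_{C'\in\mathrm{Alt}(a)}\log f_t(C').$$
Both policies below **stop and declare $a$ as soon as $M_a(t)\ge\ell+\log(K-1)$**.

For a non-negative vector $n$ indexed by outcomes, define
$$\Phi(n)=\inf_{C'\in\mathrm{Alt}(h)}\sum_yn(y)\log\frac1{p_{C'}(y)},\qquad \Psi(n)=\Phi(n)+\sum_yn(y)\log p_C(y).$$
We apply $\Psi$ only to vectors supported on $\mathcal Y=\{y:p_C(y)>0\}$. Both functions are positively homogeneous and superadditive, and $\Psi(wp_C)=F_C(w)$.

We estimate the TPMs from consecutive pulls of the same arm. With the maximum-entry norm, put
$$\hat P^a(j|i)=\frac{N_t(a,1,i,j)}{N_t(a,1,i)},\qquad \hat h\in\arg\max_a\min_{b\ne a}\|\hat P^a-\hat P^b\|.\tag{5}$$
Set $\hat C=(\hat h,\hat P^{\hat h},\hat P^b)$, where $b$ is the smallest index other than $\hat h$.

### B. Policy Based on Certainty Equivalence

**Policy $\pi^\star_\eta(\epsilon)$, for $\eta>0$.** At each time $t_k=2^kK$, $k\geq 0$:

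1. If $\hat C$ is defined and is an arms configuration, choose *any* stationary rule $\lambda$ with $F_{\hat C}(\nu^\lambda_{\hat C})\ge R_\eta(\hat C)-1/t_k$. Otherwise choose the uniform rule.
2. Use this rule until time $t_{k+1}$.

### C. Policy Based on Optimism

Let $\eta=0$ and $\Delta=\lceil(\log\ell)^2\rceil$. To *truncate* a state, query or outcome is to replace each delay $d$ by $\min(d,\Delta)$. We write $\bar y$ for the truncation of $y$. The operation $\oplus$ is well defined on the set $\bar{\mathbb S}$ of truncated states, which has size $\sigma=O(\Delta^{K-1})$.

Each truncated state is the image of a state whose delays are at most $\Delta+K$. To *steer* to it is to repeat the block of Lemma 1(a), with $n=2\Delta+K$, until a block succeeds.

For truncated outcomes $z$, put
$$\bar c_{C'}(z)=\inf_{y:\,\bar y=z}\log\frac1{p_{C'}(y)},\qquad \bar\Phi_a(n)=\inf_{C'\in\mathrm{Alt}(a)}\sum_zn(z)\,\bar c_{C'}(z).$$

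**Policy $\pi^\star_0(\epsilon)$.** All states and queries in this description are truncated.

1. Make each query $\lceil\sqrt\ell\rceil$ times, steering to a suitable state before each. Compute $\hat h$ from (5).

2. At the start of episode $k$, let $N(x)$ be the number of times query $x$ has been made, and let $\hat p(\cdot|x)$ be the empirical law of its observations. Put
$$p^+(j|x)=\big(\hat p(j|x)+\Delta/\sqrt{N(x)}\big)\,\mathbb I\{\hat p(j|x)>0\}.$$
Consider the probability vectors $\omega$ on $\bar{\mathbb S}\times\mathcal A\times\mathcal S$ that satisfy
$$\omega(s')=\sum_{s\oplus(a,j)=s'}\omega(s,a,j),\qquad \omega(s,a,j)\le p^+(j|x(s,a))\,\omega(s,a).\tag{6}$$
Among them, choose $\omega_k$ to maximise, to within $1/\ell$,
$$J(\omega)=\bar\Phi_{\hat h}(\omega)+\sum_z\omega(z)\log p^+(z).$$
Put $J_k=J(\omega_k)$. Let $n_k$ be the largest real number such that
$$n_k\omega_k(x)\le N(x)\ \text{ for all }x,\qquad \sum_{r\le k}n_rJ_r\le\ell+\Delta^{2K+4}\sqrt\ell.\tag{7}$$

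3. Issue $\lfloor n_k\omega_k(s,a)\rfloor$ *tickets* for each pair $(s,a)$. Repeat the following until none remain. If the current state has a ticket, spend one and pull its arm. Otherwise, steer to a state that has a ticket.

4. If the second inequality in (7) is strict, begin the next episode. Otherwise go to step 5.

5. Pull arms $1,\dots,K$ in order, and sample uniformly thereafter.

The policy also jumps to step 5 if $\ell<3$, if time reaches $\ell^2$, if (6) is infeasible, if $J_k\le0$, or if an episode has no tickets.

Step 3 is a noisy version of the classical construction of an Euler tour. It realises the planned counts even when $\omega_k$ corresponds to a reducible or slowly mixing chain.

### D. Results on the Performance of the Policies

**Proposition 4.** *Under any sampling rule and any configuration $C=(h,P_1,P_2)$, the stopping rule declares a wrong arm with probability at most $\epsilon$. Moreover, $M_h(t)\ge\Psi(N_t)-c\log t$ almost surely for all $t\ge K$.*

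*Proof:* See Appendix E. ∎

**Proposition 5.** *For $\eta>0$ and every $C$, the policy $\pi_\eta^\star(\epsilon)$ has finite expected stopping time, and*
$$E[\tau|C]\le\ell/R_\eta(C)+O(\sqrt\ell).$$

*Proof:* See Appendix F. ∎

**Proposition 6.** *For every $C$, the policy $\pi_0^\star(\epsilon)$ has finite expected stopping time, and*
$$E[\tau|C]\le\ell/R_0(C)+O\big(\sqrt\ell\,(\log\ell)^{4K+8}\big).$$

*Proof:* See Appendix G. ∎

## V. Main Result

**Theorem 1.** *Let $K\ge3$ and $\eta\in[0,1]$. The policy $\pi^\star=\pi_\eta^\star(\epsilon)$ uses no knowledge of the TPMs and belongs to $\Pi(\epsilon)$. For every $C=(h,P_1,P_2)$ with ergodic $P_1\ne P_2$, as $\ell=\log(1/\epsilon)\to\infty$,*
$$\frac{\ell}{R_\eta(C)}-O(\log\ell)\ \le\ T_\eta(\epsilon,C)\ \le\ E^{\pi^\star}[\tau|C]\ \le\ \frac{\ell}{R_\eta(C)}+\begin{cases}O(\sqrt\ell),&\eta>0,\\[2pt] O\big(\sqrt\ell\,(\log\ell)^{4K+8}\big),&\eta=0.\end{cases}$$
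*Further, $R_\eta(C)\to R_0(C)$ as $\eta\downarrow0$. For every $K$ and $\eta$, there is an instance with*
$$T_\eta(\epsilon,C)-\ell/R_\eta(C)=\Omega(\sqrt\ell).$$
*Thus the order of the remainder in the upper bound is optimal for each $\eta>0$, and optimal up to a power of $\log\ell$ for $\eta=0$.*

*Proof:* Propositions 4–6 give membership in $\Pi(\epsilon)$ and the upper bounds. Proposition 1 gives the lower bound, Proposition 3 the continuity, and Proposition 2 the instances. ∎

## VI. Concluding Remarks

1. Dividing by $\ell$ gives the conclusion of [1, Theorem 1] without its two assumptions, without its auxiliary limit over a family of policies, and also for $\eta=0$.
2. The density statement in Proposition 3 is proved for any $K$ ergodic TPMs. So for any objective that is continuous in total variation, such as the one in [3], the optimum under the flow constraint is the limit of the optima with bounded delays.
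3. We do not know whether the logarithmic factor at $\eta=0$ is needed, and we have not identified the coefficient of $\sqrt\ell$.
4. The constants in the remainders are not uniform in $C$ or $\eta$. As in [1], we make no claim of computational efficiency.

## Appendix A: Proof of Lemma 1

(a) The block produces the required delays. The last pull of each arm occurs at least $m$ steps after the block begins. Given the past, the arms are independent, and each shows its required state with probability at least $c_0$.

(b) By (1), $\nu\{d_a=r+1\}=\nu\{d_a=r\}-\sum_i\nu(a,r,i)$. The left side tends to $0$ as $r\to\infty$, so $\nu\{d_a=r\}=\sum_{d\ge r,\,i}\nu(a,d,i)$. Summing over $r$ gives the first identity. For the second, sum (1) over $\{s':i'_a=j\}$ and cancel the terms in which an arm other than $a$ is pulled.

(c) By (3), replacing $C'$ with $C'_\gamma$ increases the sum by at most $2\gamma\sum d\,w(a,d,i)$. Near a strictly positive triple, the sum is continuous by bounded convergence. A small perturbation therefore makes the two TPMs distinct at arbitrarily small cost.

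(d) Any string of $n$ pulls and observations has at least $(\eta/K)^n$ times the probability it would have if the pulls were forced. By (a), each state with largest delay $K$ is thus reached in $K+m$ steps, from any state, with probability at least $(\eta/K)^{K+m}c_0^K$. Doeblin's theorem gives uniform mixing. A target with $d_a=1$ and $i_a=i$ gives $\rho$, and a general target gives full support.

Clearly $\nu_C^\lambda\in\Lambda_\eta(C)$. Conversely, let $\nu\in\Lambda_\eta(C)$. Then $\nu(a|s)=\eta/K+(1-\eta)\lambda(a|s)$ for some $\lambda$, and uniqueness of the stationary law gives $\nu=\nu_C^\lambda$.

(e) The sets $\Lambda_\eta(C)$ shrink as $\eta$ grows, and the alternative with both TPMs equal to $U$ gives $R_0\le\log S$. Under any $C'\in\mathrm{Alt}(h)$, arm $h$ shares its TPM with another arm, because $K\ge3$. Hence $\sum_{a,i}k_{CC'}(a,1,i)>0$. This sum is lower semicontinuous on a compact set, so it has a positive minimum. Now (d) gives $R_1>0$. ∎

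## Appendix B: Proof of Proposition 1

We begin with two observations that are used again later.

*Change of measure.* Let $\pi\in\Pi(\epsilon)$ have $E[\tau|C]<\infty$. Take $r$ configurations whose odd arm is not $h$. Let $Z_t^1,\dots,Z_t^r$ be the log-likelihood ratios of $C$ against them, in a filtration that contains the policy's information, and assume $|Z_t^b|\le ct$.

Put $W=r^{-1}\sum_be^{-Z^b_\tau}$. Let $\mathcal E$ be the event that $h$ is declared, and let $q=\Pr(\mathcal E|C)\geq1-\epsilon$. Then $E[W;\mathcal E]\le\epsilon$ and $E[W;\mathcal E^c]\le1$. Jensen's inequality on each event gives
$$E[-\log W]\ge q\log(q/\epsilon)+(1-q)\log(1-q)\ge(1-\epsilon)\ell-\log2\ge\ell-2.$$
Therefore
$$E\big[\min_bZ^b_\tau\big]\ge\ell-2-\log r.\tag{8}$$

*Cycles.* Suppose that a controlled trajectory ends at a stopping time of finite mean, and that its first and last states have the same law. Then the expected numbers of entries to and exits from each state agree. Its expected state-action counts therefore satisfy (1).

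Now let $T=E[\tau|C]<\infty$, and let $w$ be the vector of expected query counts. The delays at successive pulls of one arm sum to at most $\tau$, so $\sum d\,w(a,d,i)\le KT$.

Let $C'\in\mathrm{Alt}(h)$ be a configuration, and apply (8) to $C'_\gamma$ with $\gamma=1/T$. The first $K$ observations contribute at most $K\log(ST)$ to $E[Z_\tau]$. By optional stopping, the others contribute $\sum_xw(x)k_{CC'_\gamma}(x)$. Using (3) and Lemma 1(c), we get
$$\ell-2\le K\log(ST)+2K+F_C(w).\tag{9}$$

After time $\tau$, draw an independent copy of $s(K)$ and sample uniformly until that state is next reached. By the proof of Lemma 1(d), the expected extra time is at most a constant $H$.

The extended trajectory is a cycle in which each arm always has conditional probability at least $\eta/K$. Its expected counts dominate $w$, have total mass at most $T+H$, and normalise to a member of $\Lambda_\eta(C)$. Hence $F_C(w)\le(T+H)R_\eta(C)$.

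If $T>\ell/R_\eta(C)$, there is nothing to prove. Otherwise $\log T=O(\log\ell)$, and (9) gives the result. ∎

## Appendix C: Proof of Proposition 2

Take $h=1$. Extend each policy beyond $\tau$ by always intending arm $1$.

### A. A Criterion

**Lemma 2.** *Let $R>0$. For $b=2,\dots,K$, let $Z^b_t$ be the log-likelihood ratio of $C$ against a configuration with odd arm $b$, as in (8). Suppose that, under every policy, there are martingales $M,M'$ that start at $0$ and have increments bounded by $c$, and a process $V\geq0$, such that*
$$\frac1{K-1}\sum_bZ^b_t\le Rt+M'_t-V_t+c,\qquad |Z_t^2-Z^3_t-M_t|\le c(1+V_t),\qquad E[M_t^2]\ge \frac tc-c.$$
*Here $c$ does not depend on the policy. Then $T_\eta(\epsilon,C)\ge\ell/R+c'\sqrt\ell$ for small $\epsilon$.*

*Proof:* We may assume $E\tau<\infty$. The average of the $Z^b$ exceeds their minimum by at least $|Z^2-Z^3|/(K-1)$. By (8) and optional stopping,
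$$R\,E\tau\ge\ell-O(1)+EV_\tau+\frac{E|Z^2_\tau-Z^3_\tau|}{K-1}\ge\ell-O(1)+c'E|M_\tau|.$$

Let $n=\lfloor\ell/(2c)\rfloor$. Since $Z^2_t\le ct$, a change of measure gives $\Pr(\tau\le n)\le\epsilon+e^{cn}\epsilon\le2\sqrt\epsilon$. The inequalities of Hölder and Burkholder give
$$E|M_n|\ge (EM_n^2)^{3/2}(EM_n^4)^{-1/2}\ge c'\sqrt n.$$
Because $|M|$ is a submartingale,
$$E|M_\tau|\ge E|M_{\tau\wedge n}|\ge E|M_n|-2cn\sqrt\epsilon\ge c'\sqrt\ell.\qquad∎$$

It now suffices to verify the hypotheses of Lemma 2 with some $R\le R_\eta(C)$. For numbers $p$ and $q$, write $D(p\|q)$ for the Bernoulli relative entropy.

### B. The Case $\eta>0$

Let $\mathcal S=\{0,1\}$ and
$$P_1=\begin{pmatrix}1-\delta&\delta\\1-\delta&\delta\end{pmatrix},\qquad P_2=\begin{pmatrix}1-\delta&\delta\\\delta&1-\delta\end{pmatrix},\qquad Q=\begin{pmatrix}1-q&q\\q'&1-q'\end{pmatrix}.$$
In Steps 1 and 2, $\delta$ is small and the constants do not depend on it.

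The rule "always intend arm 1" pulls the arms independently over time, with probabilities $\alpha_1=1-\eta+\eta/K$ and $\alpha_a=\eta/K$ for $a\ge2$. Let $G_a\geq1$ be geometric with parameter $\alpha_a$, and let $\mu_a$ be the stationary law of arm $a$. Put
$$k_a(d,i)=D\big((P_C^a)^d(\cdot|i)\,\|\,Q^d(\cdot|i)\big),\qquad r_a(Q)=\alpha_a\sum_i\mu_a(i)\,E\,k_a(G_a,i).$$
In (2), it is optimal to give the alternative odd arm the TPM $P_2$. The value of this rule is therefore
$$R=\min_Q\,[\,r_1(Q)+(K-2)r_2(Q)\,]\in(0,R_\eta(C)].$$
The minimum is attained by lower semicontinuity.

**Step 1: Every minimiser has $q,q'\in[\delta/c,c\delta]$ and differs from $P_2$.**

At $Q=P_2$, we have $r_2=0$, $k_1(d,0)\le2\delta d$ and $k_1(d,1)\le\log(1/\delta)$. Hence
$$R\le\alpha_1\delta\log(1/\delta)+c\delta.$$

For general $Q$, write $q=z\delta$ and $q'=z'\delta$. Since $Q^d(0|1)\le dq'$, we have $k_1(d,1)\ge(1-\delta)\log(1/(dq'))-\log2$. Thus
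$$r_1(Q)\ge\alpha_1\delta\log(1/\delta)-\delta\log^+z'-c\delta.$$
Put $\psi(z)=z-1-\log z$. The delay-one terms and the bound $D(\delta\|z\delta)\ge\delta\psi(z)$ give
$$r_2(Q)\ge\tfrac12\alpha_2^2\,\delta\,[\psi(z)+\psi(z')].$$
A minimiser thus satisfies $\psi(z)+\psi(z')\le c(1+\log^+z')$. This confines $z$ and $z'$ to a compact subset of $(0,\infty)$.

Next, differentiate the objective in $q'$ at $Q=P_2$. The geometric weights justify termwise differentiation. The derivative of $r_2$ is zero, since $P_2$ is an interior minimum of $r_2$.

The sequence $v_d=Q^d(1|i)$ obeys $v_{d+1}=q+(1-q-q')v_d$, so $\partial v_d/\partial q'\le0$. At $Q=P_2$, we have $v_d\ge\delta$ for $d\geq1$, and $D(\delta\|\cdot)$ is increasing on $[\delta,1)$. Hence every term of $r_1$ has a non-positive derivative, and the term $d=i=1$ has a negative one. So $P_2$ is not a minimiser.

Fix a minimiser $Q$ from now on.

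**Step 2: An extra pull is worth more on arm 1 than on any other arm.**

Under the rule above, each chain $(d_a,i_a)$ satisfies Doeblin's condition. So there is a bounded solution $g_a$ of the Poisson equation
$$g_a(d,i)+r_a=\alpha_a\Big[k_a(d,i)+\sum_j(P_C^a)^d(j|i)g_a(1,j)\Big]+(1-\alpha_a)g_a(d+1,i).\tag{10}$$
Let $I_a(d,i)$ be the expression in square brackets minus $g_a(d+1,i)$. Iterating (10) gives, for $d\geq0$,
$$g_a(d+1,i)=E\Big[k_a(d+G_a,i)+\sum_j(P_C^a)^{d+G_a}(j|i)g_a(1,j)\Big]-\frac{r_a}{\alpha_a}.$$
It follows that
$$I_a(d,i)=E\Big[k_a(d,i)+\sum_j(P_C^a)^d(j|i)\,k_a(G_a,j)-k_a(d+G_a,i)\Big].\tag{11}$$
By the chain rule, (11) is the expected relative entropy between the conditional laws, under $P^a_C$ and $Q$, of $X_d$ given $X_0=i$ and $X_{d+G_a}$. In particular, $I_a\ge0$.

*Non-odd arms.* The off-diagonal entries of $P_2^d$ and $Q^d$ are of order $\min(1,\delta d)$, and the diagonal entries are of order $1$. So the two conditional laws have ratios in $[1/c,c]$. For two such laws on two points, the $\chi^2$ bound shows that the relative entropy is at most a constant times the smaller mass of the first law. Hence
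$$I_2(d,i)\le c\Pr(X_d\ne X_{d+G_2})\le c\delta.$$

*The odd arm.* Here $k_1(d,i)=D(\delta\|Q^d(1|i))$. The sequence $Q^d(1|1)$ decreases to $q/(q+q')\ge\delta$, so $k_1(d,1)$ decreases in $d$. The sequence $Q^d(1|0)$ increases in steps of at most $q$ and stays bounded away from $1$. Since $\partial_vD(\delta\|v)\le1/(1-v)$, we get $k_1(d+1,0)-k_1(d,0)\le c\delta$. Keeping only $j=1$ and $G_1=1$ in the middle term of (11) yields
$$I_1(d,i)\ge\alpha_1\delta\,D(\delta\|1-q')-c\delta\ge c'\delta\log(1/\delta)-c\delta.$$

Fix $\delta$ so small that $\Gamma:=\inf I_1-\sup I_2>0$.

**Step 3: The hypotheses of Lemma 2.**

Use the alternatives $(b,P_2,Q)$, which are configurations by Step 1. Let $\zeta^a_t$ be the log-likelihood ratio of $P^a_C$ against $Q$ for the observations of arm $a$. Then $Z^b=\sum_{a\ne b}\zeta^a$.

Under any policy, let $\pi_u(a)$ be the probability of $A_u=a$ given the past and $B_u$. By (10), the Doob decomposition of $\zeta^a_t+g_a(d_a(t),i_a(t))$ gives
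$$\zeta_t^a=r_at+M^{(a)}_t+\sum_{u=K}^{t-1}(\pi_u(a)-\alpha_a)\,I_a(d_a(u),i_a(u))+O(1),$$
where $M^{(a)}$ is a martingale with bounded increments.

If $B_u=1$, then $\pi_u=\alpha$. If $B_u=b\ne1$, then mass $1-\eta$ moves from arm $1$ to arm $b$. The first two hypotheses therefore hold with
$$V_t=\Gamma(1-\eta)\,\#\{K\le u<t:B_u\ne1\},\qquad M=M^{(3)}-M^{(2)},\qquad M'=M^{(1)}+\frac{K-2}{K-1}\sum_{a\ge2}M^{(a)}.$$

For the third, suppose that $I_2(1,i)=0$. Then the conditional laws of $X_1$ given $X_0=i$ and $X_{1+n}$ agree under $P_2$ and $Q$ for every $n\geq1$. Letting $n\to\infty$ gives $P_2(\cdot|i)=Q(\cdot|i)$. Since $Q\neq P_2$, some $i_0$ has $I_2(1,i_0)>0$.

When $(d_2(u),i_2(u))=(1,i_0)$, the conditional means of the increment of $M$ given $A_u=2$ and given $A_u=1$ differ by $I_2(1,i_0)$. Each of these events has conditional probability at least $\eta/K$, so the conditional variance is bounded below. This situation has probability at least $\eta\delta/K$ at every time $u>K$. Thus $EM_t^2\ge t/c-c$.

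### C. The Case $\eta=0$

For $p\in(0,1)$, define an ergodic TPM $\mathsf P_p$ as follows. The chain moves around a cycle of positions $0,1,\dots,2K-1$. It stays at position $0$ with probability $1/2$, and otherwise advances by one position. From every other position it advances with probability one. On entering position $1$, it draws a Bernoulli$(p)$ bit. The bit is part of the state at positions $1,\dots,K$ and is then erased.

The law of the positions does not depend on $p$. Each non-zero position has stationary mass $\kappa=1/(2K+1)$.

Take $C=(1,\mathsf P_{p_1},\mathsf P_{p_2})$ with $p_1\ne p_2$, and put
$$\bar p=\frac{p_1+(K-2)p_2}{K-1},\qquad R=\kappa\,[D(p_1\|\bar p)+(K-2)D(p_2\|\bar p)].$$

Round-robin sampling of stationary arms, with a uniformly random phase, gives $\nu\in\Lambda_0(C)$ with $\nu(a,K,i)=\mu_a(i)/K$. To bound $F_C(\nu)$ below, keep only the states $i$ that carry no bit. For these states, $\mu_a(i)$ does not depend on $a$, and $\mathsf P_p^K(\cdot|i)$ is affine in $p$.

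A sum of relative entropies with a common second argument is minimised at the average of the first arguments, here $\mathsf P_{\bar p}^K(\cdot|i)$. Moreover, $D(\mathsf P^K_p(\cdot|i)\|\mathsf P^K_{\bar p}(\cdot|i))$ equals $D(p\|\bar p)$ times the probability of carrying a bit after $K$ steps. That probability is zero if $i$ carries a bit, and its stationary mean is $K\kappa$. Hence $R\le F_C(\nu)\le R_0(C)$.

Apply Lemma 2 with the alternatives $(b,\mathsf P_{p_2},\mathsf P_{\bar p})$, in the filtration that also reveals the past states of *all* arms. Then $Z^b=\sum_{a\ne b}\zeta^a$, where $\zeta^a$ sums the log-likelihood ratios against $\bar p$ of all bits drawn by arm $a$.

Write $p_a=p_2$ for $a\geq2$. The Poisson equation for the position chain gives
$$\zeta^a_t=\kappa D(p_a\|\bar p)\,t+M_t^{(a)}+O(1),$$
where the $M^{(a)}$ are independent martingales with bounded increments. At position $0$, their conditional variances are positive because $p_a\ne\bar p$. The hypotheses thus hold with $V=0$ and with $M,M'$ as in Step 3. ∎

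## Appendix D: Proof of Proposition 3

Fix $\nu\in\Lambda_0(C)$, a finite set $E\subset\mathbb S$ with $\nu(E)>0$, and an integer $n$. Start from $\nu(\cdot|E)$ and follow the rule $\nu(a|s)$ for $n$ steps. Then draw a fresh target from $\nu(\cdot|E)$, and repeat the block of Lemma 1(a) until a block ends at the target.

This trajectory is a cycle in the sense of Appendix B. Its expected length is at most $n+H_E$, where $H_E$ does not depend on $n$. Only finitely many states can occur, because every block pulls every arm.

Its normalised expected counts therefore form a finitely supported $\nu_{E,n}\in\Lambda_0(C)$. By stationarity of $\nu$,
$$\nu_{E,n}(s,a)\ge\frac n{n+H_E}\big(\nu(s,a)-\nu(E^c)\big).$$
Let $E\uparrow\mathbb S$ with $n/H_E\to\infty$. Since all these measures have mass one, we obtain a sequence $\nu_r\to\nu$ in total variation.

Choose $C'_r$ within $1/r$ of the infimum defining $F_C(\nu_r)$. Along any subsequence on which $C_r'$ converges to some $C'$, Fatou's lemma and the lower semicontinuity of relative entropy give
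$$\liminf F_C(\nu_r)\ge\sum_x\nu(x)k_{CC'}(x)\ge F_C(\nu).$$
Such a subsequence exists by compactness. This proves the claim about the supremum.

Finally, let $\nu$ be finitely supported, let $\nu^{\rm u}$ be the occupancy measure of uniform sampling, and let $0<\alpha<1$. The measure $(1-\alpha)\nu+\alpha\nu^{\rm u}$ chooses arms uniformly outside a finite set of states, and gives every arm positive probability inside that set. It therefore belongs to $\Lambda_\eta(C)$ for all small $\eta$, and its value is at least $(1-\alpha)F_C(\nu)$. Hence $\liminf_{\eta\downarrow0}R_\eta\ge R_0$. Lemma 1(e) gives the reverse inequality. ∎

## Appendix E: Proof of Proposition 4

Let $a\ne h$. Under $C$, the ratio $\bar f_t(a)/f_t(C)$ is a non-negative supermartingale that starts at $1$. Since $C\in\mathrm{Alt}(a)$, declaring $a$ requires this ratio to reach $(K-1)/\epsilon$. Ville's inequality and a union bound over $a$ give the first claim.

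Put $\gamma=1/t$. Consider the pairs $(1-\gamma)(P_1,P_2)+\gamma(V_1,V_2)$, where $V_1,V_2$ are arbitrary TPMs. They have prior mass $\gamma^{2S(S-1)}$. The delays of all pulls before time $t$ sum to at most $Kt$, so each such pair has likelihood at least $(1-\gamma)^{Kt}f_t(C)\ge e^{-2K}f_t(C)$. Hence
$$M_h(t)\ge\Psi(N_t)-2S^2\log t-2K.\qquad∎$$

## Appendix F: Proof of Proposition 5

We analyse the non-stopping version of the policy. All bounds hold conditionally on any value of $s(K)$. Write $R=R_\eta(C)$ and $G_C(\lambda)=F_C(\nu_C^\lambda)$.

### A. Uniform Lipschitz Bounds

Call a probability vector on $\mathcal Y$ *rich* if it gives mass at least $\rho'=\rho c_0$ to every delay-one outcome in $\mathcal Y$. By Lemma 1(d), each $\nu_C^\lambda p_C$ is rich, and so is any average of such vectors.

**Lemma 3.** *If $n,n'$ are probability vectors on $\mathcal Y$ and $n'$ is rich, then $|\Phi(n)-\Phi(n')|\le c\|n-n'\|_1$. The same holds for $\Psi$.*

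*Proof:* Since $0\le\Phi\le\log S$, we may assume $\|n-n'\|_1\le\rho'/2$. In either infimum, only alternatives $C'$ with value at most $\log S$ matter. Such a $C'$ has $p_{C'}(y)\ge c_1:=S^{-2/\rho'}$ on the delay-one outcomes in $\mathcal Y$. Thus $P_{C'}^a\ge c_1P_C^a$ entrywise.

It follows that $p_{C'}(y)\ge c_1^mc_0$ for $y\in\mathcal Y$ of delay at most $m$. The same bound holds for longer delays, because the entries of higher powers are averages of entries of the $m$th power.

Both infima may therefore be taken over one family of linear functionals with uniformly bounded coefficients. The claim for $\Psi$ follows from $|\log p_C|\le\log(1/c_0)$ on $\mathcal Y$. ∎

**Lemma 4.** *Let $\hat C$ have the same odd arm and the same zero patterns as $C$, with entries within $\delta$ of those of $C$. For small $\delta$,*
$$\sup_\lambda|G_{\hat C}(\lambda)-G_C(\lambda)|\le c\delta.$$

*Proof:* Use the identity
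$$\hat P^d-P^d=\sum_{r=0}^{d-1}\hat P^{\,d-1-r}(\hat P-P)P^r.$$
The rows of $\hat P-P$ sum to zero, so the rows of the $r$th term have $1$-norm at most $c\delta\beta^r$. Hence $|p_{\hat C}-p_C|\le c\delta$ uniformly, and $|\log p_{\hat C}-\log p_C|\le c\delta$ on $\mathcal Y$.

Apply the same identity to the two kernels of $s(t)$ under $\lambda$, use Lemma 1(d), and let $d\to\infty$. This gives $\|\nu^\lambda_{\hat C}p_{\hat C}-\nu^\lambda_Cp_C\|_1\le c\delta$ uniformly in $\lambda$. The function $\Phi$ is the same for $C$ and $\hat C$, so Lemma 3 completes the proof. ∎

### B. Fluctuations of the Counts

Let $\lambda_u$ be the rule in force at time $u$, and put $N_t^\circ=\sum_{u=K}^{t-1}\nu_C^{\lambda_u}p_C$.

**Lemma 5.** *The random variable $\|N_t-N^\circ_t\|_1$ has $L^4$ norm at most $c\sqrt t$.*

*Proof:* Let $Y_u$ be the outcome at time $u$. Fix an outcome $y$ of delay $d$, and put $\varrho=1-\eta/K$. Under every policy, $\Pr(Y_u=y)\le\varrho^{d-K}$. The same bound holds for every $(\nu_C^\lambda p_C)(y)$.

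For the chain started at $s$ under $\lambda$, with time counted from $0$, define
$$g_\lambda(s)=\sum_{n\ge0}\big[{\Pr}^\lambda_s(Y_n=y)-(\nu_C^\lambda p_C)(y)\big].$$
The $n$th term is bounded by $c\beta^n$.

Evaluate this term at $\lambda=\lambda_u$ and at $s=s(u)$ or $s(u+1)$. The probability in it is then the conditional probability of seeing $y$ at a fixed time, under the policy that keeps $\lambda_u$ for ever. Its mean is at most $\varrho^{d-K}$, so its $L^4$ norm is at most $\varrho^{(d-K)/4}$.

Taking the geometric mean of the two bounds, the $n$th term has $L^4$ norm at most $c\beta^{n/2}\varrho^{d/8}$. Thus these values of $g$ have $L^4$ norm at most $c\varrho^{d/8}$. So do the martingale differences
$$\xi_u=\mathbb I\{Y_u=y\}-(\nu_C^{\lambda_u}p_C)(y)+g_{\lambda_u}(s(u+1))-g_{\lambda_u}(s(u)).$$

The sum $\sum_{u=K}^{t-1}\xi_u$ differs from $N_t(y)-N_t^\circ(y)$ by two values of $g$ for each of the $O(\log t)$ rules used. Burkholder's inequality gives $\|N_t(y)-N_t^\circ(y)\|_{L^4}\le c\varrho^{d/8}\sqrt t$. Now sum over $y$. ∎

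### C. Completing the Proof

For $k\ge1$, put $e_k=\|N_{t_k}-N^\circ_{t_k}\|_1/(t_k-K)$. Lemma 5 gives $\|e_k\|_{L^4}\le c/\sqrt{t_k}$.

The vector $N^\circ_{t_k}/(t_k-K)$ is rich, and the ratios in (5) computed from it are exactly the true TPMs. So if $e_k$ is below a small constant, each $\hat P^a$ is within $ce_k$ of $P_C^a$ and has the same zero pattern. In that case $\hat h=h$, because $K\ge3$. Applying Lemma 4 twice gives
$$R-G_C(\lambda_{t_k})\le ce_k+1/t_k.$$
After enlarging $c$, this also holds when $e_k$ is not small, since $G_C\geq0$.

Lemma 3 and superadditivity now give
$$\Psi(N_t)\ge\sum_{u=K}^{t-1}G_C(\lambda_u)-c\|N_t-N_t^\circ\|_1\ge Rt-W_t,$$
where
$$W_t=c\Big(1+\|N_t-N^\circ_t\|_1+\sum_{k\ge1:\,t_k<t}(t_ke_k+1)\Big),\qquad \|W_t\|_{L^4}\le c'\sqrt t.$$

Fix a constant $c_2$. For $L\ge1$, let $\tau_L$ be the first time at which $\Psi(N_t)\ge L+c_2\log t$. For $t>L/R$, Markov's inequality gives $\Pr(\tau_L>t)\le ct^2/(Rt-L)^4$. Summing over $t\ge L/R+\sqrt L$, we obtain
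$$E\tau_L\le L/R+O(\sqrt L).\tag{12}$$
By Proposition 4, $\tau\le\tau_L$ for $L=\ell+\log K$ and a suitable $c_2$. ∎

## Appendix G: Proof of Proposition 6

Write $R=R_0(C)$ and take $\ell$ large. Then $\Delta\ge m$, and $\beta^\Delta$ is smaller than any fixed power of $1/\ell$. In particular,
$$|p_C(y)-p_C(y')|\le\ell^{-2}\quad\text{whenever }\bar y=\bar y'.\tag{13}$$

### A. Truncation Loses Little Information

**Lemma 6.** *Suppose that $\hat h=h$ and $p^+(\bar y)\ge p_C(y)$ for all $y$. Then some $\omega$ satisfying (6) has $J(\omega)\ge R-1/\ell$.*

*Proof:* Take $\nu_r\in\Lambda_0(C)$ with $F_C(\nu_r)\to R$. By (4), their query marginals are tight. Along a subsequence, they converge in $1$-norm to some $w$, which does not depend on $\ell$. This $w$ satisfies $\sum d\,w(a,d,i)\le K$ and the second identity in (4). For strictly positive $C'$, the function $k_{CC'}$ is bounded, so Lemma 1(c) gives $F_C(w)\ge R$.

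Let $\omega$ be a limit point of the truncations of the measures $\nu_r(s,a)p_C(j|x(s,a))$. It satisfies (6), and its outcome marginal is the truncation of $wp_C$. Hence
$$J(\omega)\ge\inf_{C'\in\mathrm{Alt}(h)}\sum_y(wp_C)(y)\,\big[\bar c_{C'}(\bar y)+\log p_C(y)\big].\tag{14}$$

Call arm $a$ *long* if $w(a,d_0,i_0)>0$ for some $d_0\ge m$ and $i_0$. For a long arm, give the edge $i\to j$ on $\mathcal S$ the weight $\sum_dw(a,d,i)p_C(j|a,d,i)$. By (4), these weights form a circulation, so every edge of positive weight lies on a directed cycle of such edges. Since $i_0$ has an edge of positive weight to every state, the resulting graph is strongly connected.

Choose $d_1$, independent of $\ell$, such that for every long arm we have $d_0\le d_1$ and each edge of positive weight receives weight from some delay $d\le d_1$. Define the compact set
$$\mathcal K=\Big\{C'\in\mathrm{Alt}(h):\ \sum_{x:\,d\le d_1}w(x)k_{CC'}(x)\le R+1\Big\}.$$

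Let $C'\in\mathcal K$, and let $a$ be long. Finiteness of the relative entropies forces each edge of the graph to have positive probability under some power of $P_{C'}^a$. So $P_{C'}^a$ is irreducible. Row $i_0$ of its $d_0$th power is strictly positive, so it is also aperiodic.

By compactness, one fixed power of all these matrices has entries bounded below by a positive constant. Doeblin's theorem then shows that, on long arms,
$$\bar c_{C'}(\bar y)\ge\log(1/p_{C'}(y))-c\beta^\Delta,$$
uniformly over $\mathcal K$. On the other arms, $w$ has no mass at delays $d\ge\Delta$. So for $C'\in\mathcal K$, the sum in (14) is at least $F_C(w)-c\beta^\Delta\ge R-1/\ell$.

For $C'\notin\mathcal K$ and $\Delta>d_1$, the delays below $\Delta$ contribute at least $R+1$. The remaining delays contribute at least $-(K/\Delta)\log S\ge-1$. ∎

### B. Steering Is Rare

Let $T_k(s,a,j)$ count the ticket pulls of episode $k$ that are made at $(s,a)$ and show $j$. Put $E_k=\|T_k-n_k\omega_k\|_1$.

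**Lemma 7.** *Episode $k$ steers at most $\sigma(E_k+K\sigma+1)$ times.*

*Proof:* For $\mathcal U\subset\bar{\mathbb S}$, let $\mathrm{out}(\mathcal U)$ be the number of tickets issued to states in $\mathcal U$. Let $\mathrm{in}(\mathcal U)$ be the number of ticket pulls in the episode that lead into $\mathcal U$. By the flow constraint in (6),
$$\mathrm{in}(\mathcal U)-\mathrm{out}(\mathcal U)\le E_k+K\sigma.$$

Fix $s^*$, and consider the moment at which the last steering to $s^*$ begins. Let $\mathcal U$ be the set of states that then have no tickets. We have $s^*\notin\mathcal U$, and every steering begun so far started in $\mathcal U$.

Ignore the states passed through during steering. Each visit to $\mathcal U$ so far began with the start of the episode, a ticket pull, or a steering into $\mathcal U$. It ended with a ticket pull or a steering, and exactly $\mathrm{out}(\mathcal U)$ visits ended with a ticket pull. Hence
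$$\#\{\text{steerings so far}\}\le1+\mathrm{in}(\mathcal U)+\#\{\text{steerings so far into }\mathcal U\}-\mathrm{out}(\mathcal U).$$
It follows that at most $1+E_k+K\sigma$ steerings have target $s^*$. Now sum over $s^*$. ∎

### C. The Duration of Steps 1–4

Run the policy without stopping and without the time limit $\ell^2$. Consider two kinds of selections of pulls:

- those that make a given truncated query;
- the ticket pulls at a given $(s,a)$ in a given episode $k\le\ell^2$.

Membership of a pull in a selection is decided before its observation is seen. Let $x_t$ be the untruncated query at time $t$. Let $\mathcal G$ be the event that both of the following hold.

- For each selection, each $j$ and each $r\le\ell^2$, the sum of $\mathbb I\{\bar X_t=j\}-p_C(j|x_t)$ over the first $r$ selected pulls is at most $\Delta\sqrt r/2$ in absolute value.
- Each of the first $\ell^2$ steerings takes at most $\Delta$ blocks.

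There are polynomially many conditions in $\ell$. By Azuma–Hoeffding and Lemma 1(a), each fails with probability at most $2e^{-\Delta^2/8}$ or $(1-c_0^K)^\Delta$. Hence $\Pr(\mathcal G^c)\le\ell^{-2}$.

Work on $\mathcal G$. Each steering takes $O(\Delta^2)$ pulls, so step 1 takes $O(\Delta^3\sqrt\ell)$ pulls. It estimates every TPM to within $\Delta\ell^{-1/4}$, so $\hat h=h$.

We show by induction on $k$ that episode $k$ ends by time
$$\ell/R+O(\Delta^{2K+4}\sqrt\ell),\tag{15}$$
with a constant that does not depend on $k$. For large $\ell$, this is less than $\ell^2/2$.

At the start of episode $k$, the induction hypothesis gives $\sqrt\ell\le N(x)\le\ell^2$. Put $b_k(x)=\Delta/\sqrt{N(x)}$, which is less than $c_0$. By (13) and the definition of $\mathcal G$, for $\bar y=(x,j)$ we have
$$p_C(y)\le p^+(\bar y)\le p_C(y)+2b_k(x),\qquad p^+(\bar y)=0\iff p_C(y)=0.\tag{16}$$
Lemma 6 gives $J_k\ge R-2/\ell$. By (7), $\sum_{r\le k}n_r$ is therefore at most $\ell/R+O(\Delta^{2K+4}\sqrt\ell)$. Also by (7),
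$$\sum_xn_k\omega_k(x)b_k(x)\le\Delta\sum_x\sqrt{n_k\omega_k(x)}=O(\Delta^2\sqrt\ell).\tag{17}$$

The deviation $E_k$ has three sources.

- Rounding the ticket numbers contributes at most $K\sigma$.
- Sampling error and (13) contribute $O(\sigma\Delta\sqrt\ell)$.
- The planned transitions differ from the true ones. By (6) and (16), with $x=x(s,a)$,
$$\sum_j|\omega_k(s,a,j)-\omega_k(s,a)p_C(j|x)|\le4S\,b_k(x)\,\omega_k(s,a).$$
By (17), this contributes $O(\Delta^2\sqrt\ell)$.

Thus $E_k=O(\Delta^K\sqrt\ell)$. By Lemma 7, the episode spends $O(\Delta^{2K+1}\sqrt\ell)$ pulls on steering.

In each episode other than the last, $n_k\omega_k(x)=N(x)$ for some $x$. That query receives at least $N(x)-\sigma\ge N(x)/2$ tickets, so its count grows by a factor of at least $3/2$. There are $O(\Delta)$ truncated queries, so $k=O(\Delta\log\ell)=O(\Delta^2)$.

The total number of pulls without a ticket is therefore $O(\Delta^{2K+3}\sqrt\ell)$. This proves (15). On $\mathcal G$, the time limit is never reached, and the episodes end with equality in the second condition of (7).

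### D. Completing the Proof

Remain on $\mathcal G$. Let $T$ be the time at which the last episode ends, and let $\bar N$ be the truncation of $N_T$. Let $\Omega$ be the outcome marginal of $\sum_kn_k\omega_k$. The preceding bounds give
$$\|\bar N-\Omega\|_1=O(\Delta^{2K+3}\sqrt\ell).$$

Take $\gamma=\ell^{-2}$. For every $C'\in\mathrm{Alt}(h)$, (3) gives $0\le\bar c_{C'_\gamma}\le\log(S\ell^2)$ and
$$\sum_yN_T(y)\log\frac1{p_{C'}(y)}\ge\sum_z\bar N(z)\,\bar c_{C'_\gamma}(z)-2\gamma KT.$$
Consequently,
$$\Phi(N_T)\ge\sum_kn_k\bar\Phi_h(\omega_k)-\|\bar N-\Omega\|_1\log(S\ell^2)-2K.$$

Write $p_k^+$ for $p^+$ in episode $k$. Since $p_C\ge c_0$ on $\mathcal Y$, equations (13), (16) and (17) give
$$\sum_yN_T(y)\log p_C(y)\ge\sum_kn_k\sum_z\omega_k(z)\log p_k^+(z)-O(\Delta^{2K+3}\sqrt\ell).$$
Adding the last two displays yields
$$\Psi(N_T)\ge\sum_kn_kJ_k-O(\Delta^{2K+3}\sqrt\ell\log\ell)=\ell+(1-o(1))\Delta^{2K+4}\sqrt\ell.$$
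By Proposition 4, the policy has stopped by time $T$.

Finally, consider the actual policy, with its time limit. It reaches step 5 without having stopped with probability at most $\ell^{-2}$. In that case, uniform sampling begins at a time $T_0\le\ell^2+2K+1$, in a state with delays $(K,\dots,1)$. By superadditivity,
$$\Psi(N_t)\ge\Psi(N_t-N_{T_0})-T_0\log(1/c_0).$$
Uniform sampling is the case $\eta=1$ of Appendix F. Applying (12) with $L=O(1+\ell^2)$ bounds the conditional expected remaining time by $O(1+\ell^2)$. This last bound holds for every $\epsilon$, which proves finiteness.

For large $\ell$, we conclude that
$$E[\tau|C]\le\ell/R+O(\Delta^{2K+4}\sqrt\ell)+\ell^{-2}\,O(\ell^2).$$
Since $\Delta=O((\log\ell)^2)$, the proposition follows. ∎
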